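# Exact activation-barrier and plasticity-onset statistics in models of glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scaling arguments and simulations of an anharmonic mean-field glass recently gave $p(\Delta U)\sim\Delta U^{1/4}$ for low activation barriers and $p(f_c)\sim f_c^{\theta}$, with $\theta=2/3$, for the force at the first plastic instability. We derive these laws rigorously, amplitudes included, without assuming a vibrational spectrum. For the fully connected model, at any coupling and any fixed size $N\ge6$, we find the exact lower tails in the ground state. The exponents survive a gradient-descent quench if samples are filtered by a stability condition. Without the filter, we prove that $\theta=0$. For ground states of a weakly coupled lattice version in any dimension, we take the thermodynamic limit and prove that $N^{4/5}\Delta U$ and $N^{3/5}f_c$ have Weibull limits. In that limit, the softest mode carries the first instability in fewer than 10% of samples. With probability $2^{-2/3}$, the mode that does carry it has no barrier before loading.

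## I. Background and motivation

A cold glass occupies one minimum of a rugged energy landscape. Two numbers measure how securely it does so: the lowest barrier $\Delta U$ out of the minimum, and the smallest load $f_c$ that destroys it. Both are thought to be set by soft localized modes. The soft-potential argument [1,2] gives these modes a density $\sim\omega^4$ if each occupies its deepest well, and $\sim\omega^3$ if any well may be occupied. Ji et al. [3] followed such potentials under load. Kapteijns, Richard and Lerner [4] combined the quartic spectrum with the scaling of nonlinear modes to predict barrier and instability statistics.

Suda, Lerner and Bouchbinder (SLB) [5] recently assembled the predictions
$$p(\Delta U)\sim\Delta U^{1/4},\quad p(f_c)\sim f_c^{2/3},\quad \Delta U\sim N^{-4/5},\quad f_c\sim N^{-3/5}.\tag{1}$$
They tested them numerically in the mean-field model of [6,7] and conjectured that they hold in finite dimensions. Their argument takes the spectrum as input, restricts the landscape to a straight line, and assumes that the load selects one of the softest double wells. It gives exponents, but no amplitudes or limit distributions. The input spectrum itself still lacks a full derivation in the glassy phase [8,9]. Whether $\theta$ depends on preparation is also disputed, as Weibull fits to simulations give different values for different quenches [10,11].

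Here we prove the two tail laws for the Hamiltonian studied by SLB, and show that they fail for unfiltered quenches. We then obtain the full limit distributions, with both size scalings, for an interacting finite-dimensional model.

## II. Model formulation and a relaxed-mode framework

We consider $N$ oscillators with energy
$$H=\sum_i v_i(x_i)+\sum_{i<j}J_{ij}x_ix_j-f\sum_ix_i,\qquad v_i(x)=-h_ix+\frac{k_i}{2}x^2+\frac{c_i}{6}x^3+\frac{q_i}{24}x^4.\tag{2}$$
Different sites and bonds carry independent disorder.

*Mean-field model* [5–7]. Here $h_i=c_i=0$ and $q_i=1$. The $k_i$ are uniform on $[0,1]$, and the $J_{ij}$ are centered Gaussians of variance $J^2/N$.

*Lattice model.* The sites form a $d$-dimensional torus, $N=L^d$, with nearest-neighbor couplings uniform on $[-J,J]$. The vector $(h_i,k_i,c_i,q_i)$ has any continuous density $p$ that is compactly supported in $\{q>0\}$ and has $p(0,0,0,1)>0$.

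Let $x_0$ be a minimum at $f=0$, with Hessian $\mathcal M$ and $G=\mathcal M^{-1}$. Both observables are defined in the full landscape. The barrier $\Delta U$ is the least height above $H(x_0)$ that a path must reach to arrive at another local minimum. The threshold $f_c$ is the first $f>0$ at which the Hessian of the continuously followed minimum becomes singular.

Along a direction $z$, the derivatives of $H$ at $x_0$ are
$$b_2=z\cdot\mathcal Mz,\qquad b_3=\sum_iv_i'''z_i^3,\qquad b_4=\sum_iq_iz_i^4.$$
Following [4,5,12], set $\eta=b_3^2/(b_2b_4)$ and $\mathcal E=b_2^3/b_3^2$. Local minimizers of $\mathcal E$ are called cubic modes. A line through $x_0$ contains no lower point exactly when $\eta\le3$, so a ground state obeys
$$b_3(z)^2\le3\,b_2(z)\,b_4(z)\quad\text{for all }z.\tag{3}$$
At any nondegenerate minimum, $\mathcal E_0=\min_z\mathcal E$ bounds both observables (Appendix A):
$$\Delta U\ge\tfrac23\mathcal E_0,\qquad f_c\ge\tfrac12\sqrt{\mathcal E_0/(\mathbf 1\cdot G\mathbf 1)}.\tag{4}$$

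Exact results require curved paths. We fix a coordinate $s$ along a soft mode $z$ and relax all other coordinates, which gives
$$V(s)=\frac\lambda2s^2+\frac\beta6s^3+\frac\gamma{24}s^4-gfs+\dots\tag{5}$$
Here $\lambda=b_2$, $\beta=b_3$ and $g=\sum_iz_i$. Relaxation lowers the quartic coefficient to $\gamma=b_4-3\,t\cdot G_\perp t$, where $t_i=v_i'''z_i^2$ and $G_\perp$ is the inverse Hessian of the relaxed coordinates. The shape of $V$ is set by $\eta_*=\beta^2/(\lambda\gamma)$. We call an equilibrium with $\lambda=\beta=0$ a *cusp*.

## III. Theory of barriers and instabilities near a cusp

Section IV shows that soft modes of ground states are asymptotically distributed according to
$$\lambda\,d\lambda\,d\beta\;1\{\beta^2<3\lambda\gamma\}\;\nu(d\gamma,dg),\qquad\lambda,\gamma>0,\tag{6}$$
where the finite measure $\nu$ contains all model dependence. The factor $\lambda$ and the constraint are familiar for isolated potentials [1–3]. We first work out the consequences of Eq. (6) for the quartic in Eq. (5).

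Setting $y=s+\beta/\gamma$ gives $V=-ay^2/2+\gamma y^4/24-(\phi+gf)y$, up to a constant. Here $a=\beta^2/(2\gamma)-\lambda$, and $\lambda\,d\lambda\,d\beta=\gamma\,da\,d\phi$. Each pair $(a,\phi)$ occurs once, with the deeper well occupied.

The mode can yield only if $a>0$, that is $\eta_*>2$ [3], and if $\beta g<0$. In that case
$$|g|f_c=|\phi|+\phi_s(a),\qquad\phi_s(a)=\sqrt{8a^3/(9\gamma)}.$$
The weight of modes with $f_c\le f$ is $\int d\nu\,\gamma\int_0^\infty(|g|f-\phi_s)_+\,da$. This equals $C_ff^{5/3}$, with
$$C_f=\frac{3^{5/3}}{10}\int\gamma^{4/3}|g|^{5/3}\,d\nu.\tag{7}$$

The unloaded mode has no second well when $|\phi|>\phi_s$, that is $\eta_*<8/3$. Restricting to these modes replaces $\phi_s$ by $2\phi_s$ in the integral. For every $\nu$ and every $f$, therefore,
$$\frac{\text{weight of yielding modes with no initial barrier}}{\text{weight of all yielding modes}}=2^{-2/3}\approx0.63.\tag{8}$$

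For $8/3<\eta_*<3$ there is a barrier, and $3/8<\gamma\,\Delta U/\lambda^2<1/2$. This supplies the coefficient in SLB's relation $\Delta U\sim\omega^4$. By Appendix A, the weight of modes with $\Delta U\le u$ is $C_Uu^{5/4}$, with
$$C_U=\frac{2^{19/4}\,(2\cdot3^{-1/4}-1)}{35\sqrt3}\int\gamma^{7/4}\,d\nu.\tag{9}$$

Finally, under Eq. (6) the ratio $\beta/\sqrt{3\lambda\gamma}$ is uniform on $(-1,1)$ and independent of the other variables. A mode chosen by its frequency can thus yield with probability at most
$$\tfrac12\bigl(1-\sqrt{2/3}\bigr)\approx0.092.\tag{10}$$

## IV. Rigorous results for interacting systems

The mean-field model is even in $x$, which produces nongeneric bifurcations at the origin. To exclude them, fix any $r_0>0$ and intersect every event in Theorem 1 with $\{|x_0|\ge r_0\}$. We write $\simeq$ for a ratio tending to one, and $\asymp$ for a ratio bounded between positive constants.

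**Theorem 1 (mean-field model).** *Fix $N\ge6$ and $J>0$, and let $u,f\to0$.*

*(a) Let $x_0$ be the ground state, with its sign chosen at random. Then*
$$P(\Delta U\le u)\simeq C_Uu^{5/4},\qquad P(f_c\le f)\simeq C_ff^{5/3}.$$
*The amplitudes are positive and finite. They are given by Eqs. (7) and (9), with $\nu$ constructed in Appendix B. Given $f_c\le f$, the yielding mode has $\eta_*<8/3$ with probability tending to $2^{-2/3}$.*

*(b) Let $x_0$ be reached by gradient descent from an independent initial point with a continuous, positive density. Keep only samples in which a global minimizer of $\mathcal E$ has $\eta\le3$. Then*
$$P(\Delta U\le u)\asymp u^{5/4},\qquad P(f_c\le f)\asymp f^{5/3}.$$

*(c) For the same quench without the filter,*
$$P(\Delta U\le u)\asymp u^{2/3},\qquad P(f_c\le f)\asymp f.$$

*The upper bounds in (b) and (c) hold for any algorithm that returns a minimum.*

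The filter in (b) is an idealized form of the one used by SLB, who locate the softest cubic mode by a local search. Parts (b) and (c) show that it decides the asymptotic exponent: $\theta=2/3$ with it and $\theta=0$ without it. This is the nonlinear counterpart of the distinction between $\omega^4$ and $\omega^3$ spectra [2,13].

**Theorem 2 (lattice model).** *For every $d\ge1$ and every admissible $p$ there is $J_0>0$ such that the following holds for the ground state when $0<J<J_0$ and $L\to\infty$.*

*The rescaled soft modes $(N^{2/5}\lambda,N^{1/5}\beta,\gamma,g)$, defined in Appendix D, converge to a Poisson process with intensity (6). The pair $(N^{4/5}\Delta U,N^{3/5}f_c)$ converges in law to the smallest barrier and the smallest threshold among its points. In particular,*
$$P(N^{4/5}\Delta U>u)\to e^{-C_Uu^{5/4}},\qquad P(N^{3/5}f_c>f)\to e^{-C_ff^{5/3}},\tag{11}$$
*with $0<C_U,C_f<\infty$. The mode that yields first has no initial barrier with limiting probability $2^{-2/3}$. It is the softest harmonic mode with limiting probability at most that in Eq. (10).*

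Theorem 1 rests on an exact count of minima (Appendix B). Theorem 2 requires estimates uniform in $N$ (Appendix C) and a Poisson limit (Appendix D). It also requires control of all $N$ oscillators along the loaded, metastable branch, to exclude collective instabilities and escape paths (Appendix E).

## V. Concluding remarks and outlook

The exponents in Eq. (1) are exact for the ground states studied here, and one measure on cusps fixes the amplitudes. The mechanism differs from the one assumed in deriving them. The first instability usually occurs in a single well, whose second minimum is created by the load. It need not be related to the lowest barrier or the lowest frequency. Equation (8) has no free parameter and could be tested in computer glasses.

The limit $N\to\infty$ of the fully connected model remains open. In particular, we have not estimated how the range of the $\theta=0$ tail shrinks with $N$. Strong lattice couplings and long-range elasticity are also outside our proofs. Our statements concern distribution functions and convergence in law, rather than densities or means.

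## Appendix A: The bounds in Eq. (4) and the amplitude in Eq. (9)

The argument for Eq. (4) is borrowed from the theory of self-concordant functions [14]. Put $y=x-x_0$ and $r^2=b_2(y)$. Since $|b_3(y)|\le r^3/\sqrt{\mathcal E_0}$ and $b_4\ge0$, the unloaded energy satisfies
$$H(x)-H(x_0)\ge\frac{r^2}2-\frac{r^3}{6\sqrt{\mathcal E_0}},\qquad y\cdot\nabla H\ge r^2-\frac{r^3}{2\sqrt{\mathcal E_0}},\qquad\nabla^2H\succeq\Bigl(1-\frac r{\sqrt{\mathcal E_0}}\Bigr)\mathcal M.$$
The last bound uses Banach's theorem [15]: a symmetric trilinear form on a Euclidean space attains its norm on three equal vectors.

There is no other equilibrium with $r<2\sqrt{\mathcal E_0}$, and the excess energy at $r=2\sqrt{\mathcal E_0}$ is at least $2\mathcal E_0/3$. This bounds $\Delta U$. On the loaded branch, $y\cdot\nabla H=f\,\mathbf 1\cdot y\le fr\sqrt{\mathbf 1\cdot G\mathbf 1}$. The branch must reach $r=\sqrt{\mathcal E_0}$ to become singular, which bounds $f_c$.

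For Eq. (9), write the saddle position as $|s|=\tau\lambda/|\beta|$, with $3<\tau<4$. Then
$$\eta_*=\frac{\tau^2}{3(\tau-2)},\qquad\Delta U=\frac{\lambda^2}{8\gamma}(6-\tau)(\tau-2).$$
Including both signs of $\beta$, the weight of $\{\Delta U\le u\}$ at fixed $\gamma$ is
$$\frac25\gamma^{7/4}u^{5/4}\,\frac{8^{5/4}}{\sqrt3}\int_3^4\frac{(4-\tau)\,d\tau}{(\tau-2)^{11/4}(6-\tau)^{5/4}}.$$
With $w=(6-\tau)/(\tau-2)$, the integral becomes $\frac1{32}\int_1^3(w^2-1)w^{-5/4}dw=(2\cdot3^{-1/4}-1)/7$.

## Appendix B: Proof of Theorem 1

Powers and products of vectors are componentwise. Constants may depend on $N$, $J$ and $r_0$.

**Counting minima.** Let $A=\mathrm{diag}(k_i)+(J_{ij})$, with density $p_A\le Ce^{-c\|A\|^2}$. Then $\mathcal M=A+\mathrm{diag}(x^2/2)$, and equilibrium reads $\mathcal Mx=x^3/3$. By the Kac–Rice (coarea) formula, minima with $x\neq0$ have mean counting measure
$$p_A\,\delta(\mathcal Mx-x^3/3)\,\det\mathcal M\;dx\,d\mathcal M,\qquad\mathcal M\succ0.$$
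Write $\mathcal M=\lambda\psi\psi^T+\mathcal M_\perp$, where $\psi$ is the lowest unit eigenvector. Up to a constant, the measure becomes
$$\lambda\,p_A\det\mathcal M_\perp\det(\mathcal M_\perp-\lambda)\;\delta\bigl(\psi\cdot(\tfrac13x^3-\lambda x)\bigr)\,\delta\bigl(\mathcal M_\perp x_\perp-\tfrac13(x^3)_\perp\bigr)\,d\lambda\,dx\,d\psi\,d\mathcal M_\perp,\tag{B1}$$
on $\mathcal M_\perp\succ\lambda$. Set $x=\rho n$ with $|n|=1$. On $S^{N-1}\times S^{N-1}$ define
$$F_1=\psi\cdot(n^3/3-\lambda n/\rho^2),\qquad F_2=n\cdot\psi^3=\beta/\rho.$$

At $\lambda=0$, these functions have independent gradients on their common zero set. By homogeneity the gradients are tangent to both spheres there, and $\nabla F_2\ne0$. If $\nabla F_1=c\nabla F_2$, then $n_i^3=9cn_i\psi_i^2$ and $\psi_in_i^2=c\psi_i^3$. At an index with $n_i\ne0$, this gives $n_i^2=9c\psi_i^2=c\psi_i^2$, a contradiction.

Hence, for small $(\lambda,\beta)$ and $\rho\ge r_0$, the sets $\{F_1=0,F_2=\beta/\rho\}$ form a smooth family of compact $(2N-4)$-dimensional manifolds. On them $n$ stays away from $\pm\psi$, so the second delta function has a bounded Jacobian factor. It leaves free only the block $B$ of $\mathcal M$ on $\mathrm{span}(x,\psi)^\perp$. Equilibrium also implies $\rho^2\le6N\|A\|$.

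Thus (B1) has the form $\lambda\,d\lambda\,d\beta\,\mu_{\lambda,\beta}$. Pulled back to a fixed manifold, the densities of the measures $\mu_{\lambda,\beta}$ are dominated by a polynomial times $e^{-c\rho^4-c\|B\|^2}$. The measure $\mu_{0,0}$ lives on cusps.

**Generic cusps.** Consider pairs $(n,\psi)$ whose $N$ planar vectors $(n_i,\psi_i)$ lie on at most three lines through the origin. They form a set of dimension at most $N+1<2N-4$, which we discard.

No coordinate vector then lies in $\mathrm{span}(x,\psi)$, so the shift $B\to B+tI$ strictly increases every $A_{ii}$. The discontinuities of $p_A$ are therefore $\mu_{0,0}$-null, and the densities converge almost everywhere as $(\lambda,\beta)\to0$.

At a cusp, an equilibrium of the form $\alpha x+s\psi$ must satisfy
$$(\alpha x_i+s\psi_i)^3-\alpha x_i^3-3sx_i^2\psi_i=0\quad\text{for all }i.$$
A binary cubic form that vanishes on four lines is zero. So the only such equilibria are $\pm x$ and $0$, and $H(0)>H(x)$. The shift of $B$ leaves $H$ unchanged in this plane and strictly raises it elsewhere. Along each such line of matrices, $x$ therefore ties for the ground state with a point other than $-x$ at most once. Ties are $\mu_{0,0}$-null.

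**Part (a).** For unit vectors $b_4\le1$, so $\eta\le3$ at a minimizer of $\mathcal E$ implies $\mathcal E_0\ge\lambda^2/3$. Using $\mathcal E_0\le\lambda^3/\beta^2$ and Eq. (4), we get
$$\beta^2\le3\lambda,\qquad\Delta U\ge\tfrac29\lambda^2,\qquad f_c\ge\lambda^{3/2}/\sqrt{12N}.\tag{B2}$$
Each of the events $\Delta U\le\epsilon^4$ and $f_c\le\epsilon^3$ thus confines $(\hat\lambda,\hat\beta)=(\lambda/\epsilon^2,\beta/\epsilon)$ to a fixed bounded set. This rescaling extracts a factor $\epsilon^5$ from (B1). By dominated convergence, it remains to take pointwise limits at generic cusps.

If the cusp is not a ground state, neither are nearby minima. If it is, the only competitors lie near $\pm x$. There $H$ is strictly convex transverse to $\psi$, and the implicit function theorem reduces it to a smooth function $V(s)$. On the scales $s\sim\epsilon$ and $f\sim\epsilon^3$, the function $V/\epsilon^4$ converges with its derivatives to the quartic in Eq. (5).

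Off a null set, the ground-state condition therefore becomes $\hat\beta^2<3\hat\lambda\gamma$. Saddles and folds of the quartic are nondegenerate off a null set, so the rescaled barrier and threshold converge to its values. Section III now gives (a), with $\nu$ the image of $\frac12\mu_{0,0}$ restricted to ground states with $\gamma>0$.

For positivity, take $A$ block diagonal with blocks
$$\begin{pmatrix}1/2&-j\\-j&1/2\end{pmatrix},\qquad\begin{pmatrix}1/2&-1/2\\-1/2&1/2\end{pmatrix},\qquad\tfrac12I_{N-4}.$$
For large $j$, its ground states are $\pm\sqrt{6j-3}\,(e_1+e_2)$, of norm greater than $r_0$. They are cusps with $\psi=(e_3+e_4)/\sqrt2$, $\gamma=1/2$, $g=\sqrt2$, $x\psi^2=0$ and $\mathcal M_\perp\succ0$. All nearby cusps are ground states, and they have positive measure.

**Part (b).** Equation (B2) used only the filter. Summing over all filtered minima gives the upper bounds.

For the lower bounds, take any minimum near the example, with $\lambda$ and $|x\psi^2|$ at most $\tau$. Write a displacement as $s\psi+w$, with $w\perp\psi$. In the region $\{0<|s|<s_0,\ \beta s\ge0,\ |w|\le s^2\}$, gradient descent obeys
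$$\dot s=-\lambda s-\tfrac12\beta s^2-\tfrac16b_4s^3+O(\tau|s|^3+s^4),\qquad\dot w=-\mathcal M_\perp w+O(\tau s^2+|s|^3).$$
For small $\tau$ and $s_0$, the value $|s|$ decreases without a change of sign, and $|w|-s^2$ decreases wherever it vanishes. The region is therefore invariant and lies in the basin of the minimum.

Its volume is bounded below, so each such minimum is reached with probability at least $c>0$. Ground states pass the filter. The calculation in (a), restricted to this neighborhood, gives the lower bounds.

**Part (c).** Without the filter we still have $\mathcal E_0\ge\lambda^3/\rho^2$. Hence $\Delta U\ge2\lambda^3/(3\rho^2)$ and $f_c\ge\lambda^2/(2\rho\sqrt N)$. For small $\lambda/\rho^2$, the gradient $\nabla_\psi F_1$ is bounded away from zero on all of $\{F_1=0\}$. By (B1), the mean number of minima with $\lambda\le\Lambda\rho$ is then $O(\Lambda^2)$. This gives both upper bounds.

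For the lower bounds, stay near the example and take $-2\beta_0\le\beta\le-\beta_0$, with $\beta_0$ small and fixed. As $\lambda\to0$, the cubic term controls $V$ on the scale $s\sim\lambda$. It gives $f_c\le C\lambda^2$ and $\Delta U\le C\lambda^3$. Such minima with $\lambda\le\Lambda$ have measure at least $c\Lambda^2$, and the basin estimate above applies to them. ∎

## Appendix C: Volume-independent estimates on the lattice

Take $J\le1$, and choose $X$ so that $|v_i'(x)|>2d|x|$ for $|x|\ge X$. A *subsystem* is obtained by deleting some sites and clamping others at fixed values in $[-X,X]$. Inspecting the largest coordinate shows that all its equilibria lie in $(-X,X)$ at each free site.

Its ground state is almost surely unique, because the minimal energy is concave in the fields. It is almost surely nondegenerate, by Sard's theorem. Constants below are uniform over subsystems, and distances are in the maximum norm.

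**A one-site formula.** Clamp $x_i=\xi$. Let $W(\xi)$ be the minimum, over the other free sites, of all terms of $H$ except $v_i$. Let $G^{(i)}$ be their inverse Hessian. Define the response $z$ by $z_i=1$ and $z_j=-\sum_lG^{(i)}_{jl}J_{li}$.

These objects form the *environment* of $i$. At fixed $\xi$ they are independent of $v_i$, and we write $P_\xi$ and $\mathbb E_\xi$ for their law and expectation. When $\xi$ is the ground-state value, the excess energy as a function of $s=x_i-\xi$ is
$$V(s)=\frac\lambda2s^2+\frac\beta6s^3+\frac\gamma{24}s^4+Q(s).$$
Here $Q$ is the remainder of $W(\xi+s)$ after fourth order, and the coefficients are those of Eq. (5). Moreover, $G=G^{(i)}+zz^T/\lambda$.

At fixed $W$, change variables from $(h_i,k_i,c_i,q_i)$ to $(\xi,\lambda,\beta,\gamma)$. Stationarity gives $\partial h_i/\partial\xi=\lambda$. The remaining map is triangular with unit diagonal. For any observable $\Phi$, therefore,
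$$\mathbb E\,\Phi=\int_{-X}^Xd\xi\;\mathbb E_\xi\int\lambda\,d\lambda\,d\beta\,d\gamma\;p\;1\{V\ge0\}\,\Phi.\tag{C1}$$
On the support of $p$ we have $0\le\lambda\le C$. Given the environment, $\beta$ and $\gamma$ each range over an interval of bounded length.

**Linear response.** The factor $\lambda$ in (C1) cancels the denominator of $G_{ij}=z_j/\lambda$. Thus $\mathbb EG_{ii}\le C$, and for $j\ne i$,
$$\mathbb E|G_{ij}|\le CJ\sup_{\xi,\,l\sim i}\mathbb E_\xi|G^{(i)}_{lj}|.$$
Iterating, as in the Aizenman–Molchanov method [16], gives
$$\mathbb E|G_{ij}|\le C\kappa^{|i-j|},\qquad\mathbb E_\xi|z_j|\le C\kappa^{|i-j|},\qquad\kappa=C_0J.\tag{C2}$$
We choose $J_0$ so that $\kappa<1$.

Apply (C1) also to a site $j$ in the system clamped at $i$. Then $z_j$ equals a function of the environment of $j$ divided by the stiffness of $j$. Consequently,
$$P_\xi\bigl(\bigl||z_j|-1\bigr|\le\sigma\bigr)\le C\sigma\qquad(j\neq i).\tag{C3}$$

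**Locality.** For a continuous $U$ on $[-X,X]$, let $x_U(h)$ minimize $U(x)-hx$. If $\chi$ is continuous and nondecreasing, then $x_{U+\chi}\le x_U$. Since $x_U$ is the derivative of the Legendre transform of $U$,
$$\int(x_U-x_{U+\chi})\,dh=\chi(X)-\chi(-X).$$
Splitting $\tilde U-U$ into monotone parts gives $\int|x_U-x_{\tilde U}|\,dh\le\int|U'-\tilde U'|\,dx$.

Now $W'(\xi)=\sum_lJ_{il}x_l(\xi)$ almost everywhere. Each use of the last inequality therefore moves the comparison to a neighbor and gains a factor $CJ$. This is a continuous version of the recursion in [17]. Enlarging $C_0$ if needed, two subsystems that agree within distance $\ell$ of $i$ satisfy
$$\mathbb E|x_i-\tilde x_i|\le C\kappa^\ell.\tag{C4}$$

Compare the full system with the cube of radius $\ell$ around $i$. Let $Y$ be one of the first four derivatives of $W$, or the function $W(\cdot)-W(\xi)$ in the supremum norm, or $z$ in the $\ell^1$ norm. For some fixed $t>0$,
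$$\mathbb E_\xi\|Y-Y_{\rm cube}\|^t\le Ce^{-c\ell}.\tag{C5}$$
For $W$, integrate (C4). The other quantities are sums of trees rooted at $i$, with a bounded number of Green-function lines and bounded vertex factors. By the resolvent identity, each term of a difference either reaches the boundary or contains a factor $x_l-\tilde x_l$. Hölder's inequality with (C2) and (C4) then gives (C5).

The same argument bounds $\mathbb E_\xi\|Y\|^t$. It also applies to $\lambda,\beta,\gamma,z$ in the unclamped system, since $1/G_{ii}\le C$.

**The remainder.** We claim that
$$P_\xi\Bigl(\sup_{0<|s'|\le s}|Q(s')|/s'^4>Cs^{1/2}\Bigr)\le Cs^c.\tag{C6}$$
In (C1), the condition $0\le\inf_s2V(s)/s^2\le\sigma$ confines $\lambda$ to an interval of length $\sigma$. So in a subsystem of $n$ sites, with probability at least $1-Cn\sigma$, every displacement $y$ within $[-X,X]^n$ costs at least $\sigma\|y\|_\infty^2/2$.

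On this event the Hessian is at least $\sigma/n$, and moving the clamp by $s$ moves the ground state by at most $C|s|/\sigma$. For $|s|\le c\sigma^2/n$ it remains in a region of strict convexity. There $W$ is smooth and $|Q(s)|\le C(n/\sigma)^C|s|^5$.

At scale $s$, apply this to the cube of radius $\log^2(1/s)$, or to the torus if that is smaller. Take $\sigma$ to be a small power of $s$. Together with (C5), this gives $|Q(s')|\le Cs^{9/2}$ for $|s'|\le s$, except with probability $Cs^c$. Summing over dyadic scales proves (C6).

## Appendix D: The Poisson limit

Set $\epsilon=N^{-1/5}$, $\delta=10^{-3}$, $\lambda_*=\epsilon^{2-\delta}$ and $R=\lceil\log^2N\rceil$. The symbol $\lesssim$ hides powers of $\log N$.

**One site per mode.** Call $i$ a *center* if its response has $\|z\|_\infty\le1$. The soft modes of Theorem 2 are these responses.

Put $m=\sum_j\min(|z_j|,1)$. All its moments under $P_\xi$ are bounded, by (C2) and Minkowski's inequality. If $\|z\|_\infty\le2$, Eq. (3) gives $\beta^2\le C\lambda m$. For any threshold $\Lambda$ and event $\mathcal B$ determined by the environment, (C1) then yields
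$$P(\|z\|_\infty\le2,\ \lambda\le\Lambda,\ \mathcal B)\le C\sup_\xi\mathbb E_\xi\bigl[\Lambda^{5/2}m^{1/2};\mathcal B\bigr].\tag{D1}$$

Let $S$ be the set of centers with $\lambda\le\lambda_*$. Call $i$ *regular* if
$$G^{(i)}_{jj}\le\epsilon^{-10\delta}\quad\text{and}\quad\bigl||z_j|-1\bigr|\ge\epsilon^{10\delta}\qquad\text{for }0<|j-i|\le R^2.$$
By (C2), (C3), (D1) and the Cauchy–Schwarz inequality, a given site is an irregular member of $S$ with probability $\lesssim\epsilon^{5+5\delta/2}=o(1/N)$.

Let $i\in S$ be regular, and suppose $0<|j-i|\le R^2$ and $G_{jj}\ge1/\lambda_*$. From $G_{jj}=G^{(i)}_{jj}+z_j^2/\lambda$ we get
$$z_j^2\ge\frac\lambda{2\lambda_*},\qquad\frac{|G_{ij}|}{G_{jj}}\ge\frac1{(1+\epsilon)|z_j|}>1.\tag{D2}$$
So $j$ is not a center. No other member of $S$ lies within $R^2$ of $i$.

**Intensity.** Define $\gamma_*=\sup_s[-24Q(s)/s^4]\ge0$. By (C5) and (C6), $\gamma_*$, $z$ and the four derivatives of $W$ converge in probability as $L\to\infty$. By (C3), the limit almost surely has no $j\ne i$ with $|z_j|=1$.

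Put $\lambda=\epsilon^2\hat\lambda$ and $\beta=\epsilon\hat\beta$ in (C1), which extracts the factor $\epsilon^5=1/N$. Divide the condition $V\ge0$ by $s^4$. For $|s|\le\sqrt\epsilon$, the remainder is negligible by (C6). For $|s|>\sqrt\epsilon$, the quadratic and cubic terms are negligible. The condition becomes
$$\gamma\ge\max\bigl\{\hat\beta^2/(3\hat\lambda),\ \gamma_*\bigr\}+o(1)$$
in probability. Since $\gamma$ is integrated against Lebesgue measure and $p$ is continuous, the intensity converges to Eq. (6). The measure $\nu$ is the image of
$$d\xi\,d\gamma\,dP_\xi\;\,p\big|_{\lambda=\beta=0}\;1\{\gamma>\gamma_*,\ \|z\|_\infty\le1\}\tag{D3}$$
in the limiting environment. We retain $m$ and $\|z\|_2$ as additional marks.

Equation (D1) gives uniform integrability on $\{\hat\lambda\le Km\}$ for each fixed $K$. It also shows that the mean number of such centers outside $S$ tends to zero. Both amplitudes are finite, because centers have $\gamma\le Cm$ and $|g|\le m$.

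For positivity, condition the bonds at $i$ to lie in $[-\zeta J,\zeta J]$. In law, this replaces $W(x)$ by $W(\zeta x)$ and multiplies each $z_j$, $j\ne i$, by $\zeta$. For small $\zeta$, the derivatives of $W$, $\gamma_*$ and $\|z-e_i\|_1$ are then small with probability at least $1/2$, uniformly in $L$. Since $p(0,0,0,1)>0$, the measure $\nu$ charges a neighborhood of $\gamma=g=1$.

**Independence.** We use the block method familiar from localized spectra [18]. Fix a continuity set of marks within $\{\hat\lambda\le Km\}$. Partition the torus into blocks of side about $R^{3/2}$. Discard sites within $R+1$ of a block boundary, which changes the mean count by $o(1)$.

Compute the marks of each remaining site in its own cube of radius $R$. By (C5) they change by at most $N^{-100}$, except with probability $N^{-100}$. By (C3) and the convergence of the intensity, this changes whether a given site is counted with probability $o(1/N)$.

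Different blocks are now independent. By (D2), the probability that a block of $n$ sites is occupied equals its mean count up to $o(n/N)$. Void probabilities therefore converge to their Poisson values. Convergence of mean counts and void probabilities on continuity sets implies convergence to the Poisson process, by Kallenberg's criterion [19].

## Appendix E: From soft modes to the global barrier and threshold

With probability tending to one, all members of $S$ are regular, $\|G\|\le N^2$, and $|G_{jl}|\le e^{-cR}$ for $|j-l|>R$. We work on this event.

**Clamping $S$ removes all soft modes.** If $j$ is not a center, some $l$ has $|G_{jl}|>G_{jj}$. Then $G_{ll}>G_{jj}$ and $|l-j|\le R$. Starting from a site with $G_{jj}\ge1/\lambda_*$, such steps must end at some $i\in S$. By the first inequality in (D2), no site of the chain has $R<|j-i|\le R^2$. The starting site is therefore within $R$ of $i$.

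Let $\mathcal M'$ be the Hessian with $S$ clamped, and $G'$ its inverse. The Schur formula gives
$$G=G'+\sum_{i\in S}z^{(i)}z^{(i)T}/\lambda_i,\tag{E1}$$
up to errors smaller than any power of $N$. To that accuracy, $G'$ has range $2R$. Its diagonal is at most $\epsilon^{-10\delta}$ within $R^2$ of $S$, and at most $1/\lambda_*$ elsewhere. Hence $\|G'\|\lesssim1/\lambda_*$.

By Eq. (3), the cubic form $T(y,y',y'')=\sum_jv_j'''y_jy_j'y_j''$ on the unclamped sites satisfies
$$\|T\|\lesssim1/\lambda_*\tag{E2}$$
in the norm $\|y\|_{\mathcal M'}^2=y\cdot\mathcal M'y$.

**The clamped system remains stable.** Impose displacements $|s_i|\le\epsilon^{1-\delta}$ on $S$ and a load $f\le\epsilon^{3-\delta}$, raising them proportionally from zero. The other sites move by $y$, and their Hessian changes by $D=\mathrm{diag}(v'''y+qy^2/2)$. Write $\|D\|_*=\|G'^{1/2}DG'^{1/2}\|$.

Suppose $\|D\|_*\le\epsilon^{\delta/4}$ so far. The current Green function then satisfies $\tilde G\preceq2G'$. Truncating its Neumann series at a large fixed order shows that it has range $O(R)$, up to errors $N^{-100}$.

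Split $y=y^f+y^S$ into the time integrals of the responses to the load and to the clamps. Then $\|y^f\|_\infty\lesssim f/\lambda_*\le\epsilon$. The part $y^S$ lives within $O(R)$ of $S$ and has $\|y^S\|_\infty\lesssim\epsilon^{1-11\delta}$. Consequently,
$$\|\mathrm{diag}(qy^2)\|_*\lesssim\epsilon^\delta,\qquad\|\mathrm{diag}(v'''y^S)\|_*\lesssim\epsilon^{1-21\delta}.$$

The remaining term changes at the rate $f\sum_jX_j$, where $X_j=G'^{1/2}\mathrm{diag}(v'''\,\tilde Ge_j)G'^{1/2}$. By (E2),
$$\|X_j\|\le\|T\|\,\|\tilde Ge_j\|_{\mathcal M'}\lesssim\lambda_*^{-3/2}.$$
Also, $\|X_jX_l\|\le N^{-90}$ unless $|j-l|=O(R)$. For symmetric matrices, the Cotlar–Stein lemma [20] states that $\|\sum_jX_j\|\le\max_j\sum_l\|X_jX_l\|^{1/2}$. This term is therefore $\lesssim f\lambda_*^{-3/2}\le\epsilon^{\delta/2}$.

Thus $\|D\|_*\lesssim\epsilon^{\delta/2}$, which improves on the supposition. By continuity, the bound holds throughout the stated range of $(s,f)$.

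**The reduced energy.** Let $F(s,f)$ be the energy of this branch relative to $H(x_0)$. Its derivatives of order at most five that involve $s_i$ are trees attached to $i$, with at most seven lines $\tilde G$. They are $\lesssim\epsilon^{-70\delta}$. Those involving two different centers are $O(N^{-50})$. Taylor's theorem gives
$$\partial_{s_i}F=\lambda_is_i+\tfrac12\beta_is_i^2+\tfrac16\gamma_is_i^3-g_if+O(\epsilon^{3.9}).\tag{E3}$$
The errors in the next two $s_i$-derivatives are $O(\epsilon^{2.9})$ and $O(\epsilon^{1.9})$.

Consider first a center with $\lambda>K\epsilon^2m$, where $K\ge1$. Since $F(s,0)\ge0$, adding its values at $s_i=\pm\sqrt\lambda$ shows that $\gamma\ge-13$. Together with $\beta^2\le C\lambda m$, this gives $\partial_{s_i}^2F\ge\lambda/2$ for $|s_i|\le c\sqrt{\lambda/m}$.

At the ends of that interval, the unloaded energy is at least $c'K^2\epsilon^4$. The restoring force there is at least $m(c'K^{3/2}\epsilon^3-f)-o(\epsilon^3)$. For any fixed range of $f/\epsilon^3$ and $u/\epsilon^4$, a large $K$ therefore makes all these centers stable and confined.

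The other centers are tight in number and converge to the Poisson points of Appendix D. Almost surely these have $\gamma>0$, and their saddles and folds are nondegenerate. The full Hessian is positive definite exactly when that of $F$ is. By (E3), $f_c/\epsilon^3$ converges to the smallest single-mode threshold.

**No other escape path exists.** At $f=0$, add a displacement $w$ of the unclamped sites to the branch, with $\|w\|_{\mathcal M'}\le\epsilon^{2-\delta/2}$. The quartic contribution to their Hessian is nonnegative. By (E2) and the bounds on $y$, that Hessian is at least $\mathcal M'/2$.

The excess energy is thus convex in $w$ and at least $F(s,0)+\|w\|^2_{\mathcal M'}/4$. On the boundary of this ball it is much larger than $\epsilon^4$. A path of height $u\epsilon^4$ cannot leave the ball. Nor can it leave the range of $s$, by the confinement just established and since $\gamma>0$ for the other centers.

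Inside this region, the minima and barriers of $H$ are those of $F$. Up to negligible errors, $F$ is a sum of nonnegative single-mode energies. So $\Delta U/\epsilon^4$ converges, jointly with $f_c/\epsilon^3$, to the smallest single-mode barrier.

Finally, Eq. (E1) and $\|G'\|=o(\epsilon^{-2})$ identify the softest harmonic mode with the point that minimizes $\lambda/\|z\|_2^2$. This choice does not involve $\beta$. Applying Eqs. (7)–(10) to the Poisson process completes the proof of Theorem 2. ∎
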